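\documentclass[fleqn,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eu}{\mathrm{e}}

\title{On covering regular graphs by matchings\\ and by perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(r,k)$ be the proportion of edges that $k$ perfect matchings can be guaranteed to cover in an $r$-graph. We prove that $m(r,r)\geq 1-O(\ln^{5/2}r/\sqrt r)$, and that $m(r,k)\geq 1-O(\ln^5 r/(k-r))$ for $r<k\leq 2r$. Hence, as $r\to\infty$, the generalized Berge and Berge--Fulkerson conjectures hold up to a vanishing proportion of the edges. The second bound is sharp up to the logarithmic factor when $k/r$ tends to a constant in $(1,\frac32)$. We also find, for all $r$ and $k$, the exact proportion of edges that $k$ arbitrary matchings can be guaranteed to cover in an $r$-regular multigraph.
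\end{abstract}

\section{Introduction}

All graphs below are finite and loopless, and parallel edges are allowed. A graph $G$ has vertex set $V$ and edge set $E$, and $n=|V|$. Its maximum degree is $\Delta$ and its chromatic index is $\chi'$. When we speak of $k$ perfect matchings, repetitions are allowed. The constants hidden in $O(\cdot)$ are absolute.

We start from a classical result on edge-colorings.

\begin{theorem}[Shannon \cite{Shannon}; Vizing \cite{Vizing}, see also \cite{SSTF}]\label{ShannonVizing}
Every graph satisfies $\chi'\leq\lfloor 3\Delta/2\rfloor$. If $\Delta\geq4$ and equality holds, then some three vertices span $\lfloor 3\Delta/2\rfloor$ edges.
\end{theorem}

An \emph{$r$-graph} is an $r$-regular graph in which at least $r$ edges leave every vertex set of odd size. The $3$-graphs are the bridgeless cubic graphs. For $r$-graphs Shannon's bound can be improved greatly: Kahn's theorem \cite{Kahn} gives $\chi'=(1+o(1))r$, and the Goldberg--Seymour conjecture, proved in \cite{CJZ}, gives $\chi'\leq r+1$. The color classes, however, need not be perfect matchings, or be contained in any. For perfect matchings the central problem is the following generalization of the Berge--Fulkerson conjecture.

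\begin{conjecture}[Seymour \cite{Seymour}]\label{GBF}
Every $r$-graph has $2r$ perfect matchings that cover each edge exactly twice.
\end{conjecture}

Mazzuoccolo \cite{Mazzuoccolo} showed that it is equivalent to the \emph{generalized Berge conjecture}, which says that $2r-1$ perfect matchings suffice to cover any $r$-graph.

Let $\nu_k(G)$ be the largest number of edges in a union of $k$ matchings of $G$. If $G$ has a perfect matching, let $\mu_k(G)$ be the largest number of edges in a union of $k$ perfect matchings. Put
\[
m(r,k)=\inf\{\mu_k(G)/|E| : G\text{ is an $r$-graph}\}.
\]
Then $m(r,k)\leq\min\{k/r,1\}$, and the generalized Berge conjecture reads $m(r,2r-1)=1$.

Mkrtchyan, Petrosyan and Vardanyan \cite{MPV} asked what proportion of the edges of an $r$-regular graph can be covered by $k$ matchings. Their question grew out of the corresponding one for perfect matchings, studied for $r=3$ by Kaiser, Kr\'al' and Norine \cite{KKN}. The purpose of this paper is to answer both questions, the second asymptotically and the first exactly.

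For perfect matchings we prove (Theorem \ref{RGraphs}) that
\[
m(r,k)\geq\frac kr\left(1-O\Big(\frac{\ln^{5/2}r}{\sqrt r}\Big)\right)\quad(k\leq r),\qquad
m(r,k)\geq1-O\Big(\frac{\ln^5r}{k-r}\Big)\quad(r<k\leq2r).
\]
So $m(r,k)=(1-o(1))\min\{k/r,1\}$ as $r\to\infty$, uniformly in $k$. Nothing is assumed about the order of the graph or the multiplicities of its edges. These bounds come from a rounding theorem that is valid in every graph with a perfect matching (Theorems \ref{Main} and \ref{AllGraphs}). They give no information for small $r$, and Conjecture \ref{GBF} itself remains open. For arbitrary matchings we show (Theorem \ref{Exact}) that, when $r$ is odd and $k\leq\lfloor3r/2\rfloor$, the minimum of $\nu_k/n$ over all $r$-regular graphs is
\[
\min\left\{\frac{k(r+1)}{3r+1},\ \frac{2k+1}{6}\right\}.
\]
For even $r$ the answer is immediate from Shannon's bound.

Most of the earlier work on $m(r,k)$ concerns cubic graphs. In particular, $m(3,2)=\frac35$ and $m(3,3)\geq\frac{27}{35}$ by \cite{KKN}. The problem for general $r$ was posed by Jin and Steffen \cite{JinSteffen}. Their lower bounds slightly exceed the greedy bound $1-(1-1/r)^k$, and tend to $1-\eu^{-1}$ for $k=r$ and to $1-\eu^{-2}$ for $k=2r-1$. Recursive bounds are given in \cite{ChenTokar}. We know of no earlier lower bound for $m(r,2r-1)$ that tends to $1$. Much more is known for simple graphs whose degree is a sufficiently large fraction of $n$, see \cite{CFS,LLY}.

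As for $\nu_k$, the case $k=1$ is treated by Nishizeki \cite{Nishizeki}. The sharp bounds
\begin{equation}\label{Cubic}
\nu_1\geq\tfrac25n,\qquad \nu_2\geq\tfrac45n,\qquad \nu_3\geq\tfrac76n
\end{equation}
for cubic graphs are the main theorem of \cite{MPV}. For $k=\Delta$ see \cite{FKS}, and for simple graphs see \cite{AlbertsonHaas,KK}.

\section{Some auxiliary results}

For a vector $w$ indexed by edges and an edge set $A$ we write $w(A)=\sum_{e\in A}w_e$. Inequalities between vectors are coordinatewise, $\|w\|$ is the Euclidean norm, and $y^+=\max\{y,0\}$. The set of edges with exactly one end in $S\subseteq V$ is $\partial S$. Let $P(G)$ be the convex hull of the incidence vectors of the perfect matchings of $G$. A family of sets is \emph{laminar} if any two of its members are disjoint or nested.

\begin{theorem}[Edmonds \cite{Edmonds}, see \cite{Schrijver}]\label{EdmondsThm}
Let $G$ have a perfect matching.
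\begin{description}
\item[(a)] $P(G)$ consists of the vectors $x\geq0$ with $x(\partial\{v\})=1$ for all $v\in V$ and $x(\partial S)\geq1$ for all odd $S\subseteq V$.
\item[(b)] For every $w\in\mathbb R^E$ there are real numbers $\pi_v$ $(v\in V)$, a laminar family $\mathcal L$ of odd sets and numbers $z_S\geq0$ $(S\in\mathcal L)$ such that
\[
\pi_u+\pi_v+\sum_{S\in\mathcal L:\ u,v\in S}z_S\geq w_e\quad\text{for each edge }e=uv,
\]
and the maximum of $w(M)$ over perfect matchings $M$ equals $\sum_v\pi_v+\sum_Sz_S\frac{|S|-1}2$.
\end{description}
\end{theorem}

By (a), the vector $(\frac1r,\dots,\frac1r)$ lies in $P(G)$ for every $r$-graph $G$. The next fact is the standard consequence of uncrossing tight cuts, see \cite{ELP,Schrijver}. It is needed only for Theorem \ref{AllGraphs}.

\begin{proposition}\label{Rank}
For $x\in P(G)$, the incidence vectors of the cuts $\partial S$ with $|S|$ odd and $x(\partial S)=1$ span a space of dimension at most $2n$.
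\end{proposition}

We will use the estimate $\sum_{i\leq d}\binom hi\leq(\eu h/d)^d$, valid for $h\geq d\geq1$.

\begin{proposition}\label{Patterns}
Suppose that $h\geq d$ and that at most $h$ inequalities $\ell_i(y)>\beta_i$ are given, where the $\ell_i$ are nonzero linear forms on $\mathbb R^d$. As $y$ varies, the set of satisfied inequalities takes at most $(\eu h/d)^d$ values.
\end{proposition}

\begin{proof}
Choose one point $y$ for each value. If all the $\beta_i$ are increased slightly, then the chosen points lie in distinct open cells of the arrangement of hyperplanes $\ell_i(y)=\beta_i$. There are at most $\sum_{i\leq d}\binom hi$ cells.
\end{proof}

The following is a usual form of the Chernoff--Hoeffding bound \cite{Hoeffding}.

\begin{proposition}\label{Chernoff}
Let $Y$ be the average of $h$ independent $[0,1]$-valued random variables, each of mean $y$, and let $0<\theta\leq1$. If $y<\theta$, then $\Pr(Y\geq\theta)\leq\exp(-h(\theta-y)^2/(2\theta))$. If $y>\theta$, then $\Pr(Y\leq\theta)\leq\exp(-h(y-\theta)^2/(2y))$.
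\end{proposition}

For probability distributions $q,q_0$ on a finite set, with $q_0$ positive, put
\[
\Ent(q)=-\sum_cq(c)\ln q(c),\qquad D(q\|q_0)=\sum_cq(c)\ln\frac{q(c)}{q_0(c)}.
\]
Recall that $D(q\|q_0)\geq0$, and that $D(q^h\|q_0^h)=hD(q\|q_0)$ for the $h$-fold products.

\begin{proposition}\label{ChangeOfMeasure}
Every real function $f$ satisfies $\Ex_qf\leq D(q\|q_0)+\ln\Ex_{q_0}\exp f$.
\end{proposition}

\begin{proof}
Apply Jensen's inequality to $\Ex_qf-D(q\|q_0)=\Ex_q\ln(\frac{q_0}q\exp f)$.
\end{proof}

\section{Perfect matchings and majorants}\label{SecMajorants}

Let $r\geq3$ be an integer and let $G$ be any graph with a perfect matching. Call a set $F\subseteq E$ \emph{fractionally $r$-coverable} if some $x\in P(G)$ has $x_e\geq1/r$ for all $e\in F$. Such a set has at most $rn/2$ edges. In Sections \ref{SecMajorants}--\ref{SecPotential} we fix $G$, $r$ and a nonempty set $F$ of this kind, and we write $L=\ln r$.

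The lemma of this section says that each weight function on $F$ has a majorant in a short list, and that the total of this majorant certifies the existence of a heavy perfect matching. The point is that the logarithm of the length of the list is $O(n\ln r)$, while $F$ may have $rn/2$ edges. This is the only structural property of perfect matchings that the rounding argument uses.

\begin{lemma}\label{Majorants}
There is a finite set $K\subseteq[0,1]^F$ with $\ln(1+|K|)\leq9nL$ and with the following property. For every $w\in[0,1]^F$ there are $c\in K$ and a perfect matching $M$ such that
\[
c\geq w\qquad\text{and}\qquad c(F)\leq r\,w(M\cap F)+n.
\]
\end{lemma}

\begin{proof}
Extend $w$ by zero to $E$, let $M$ be a perfect matching of maximum weight, and take $\pi,\mathcal L,z$ from Theorem \ref{EdmondsThm}(b). For vertices $u,v$ let $\zeta(uv)$ be the sum of $z_S$ over the sets $S\in\mathcal L$ containing both. For an edge $e=uv$ put
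\[
\tau_e=\pi_u+\pi_v+\zeta(e)\geq w_e\geq0.
\]
A perfect matching $M'$ has at most $(|S|-1)/2$ edges inside an odd set $S$, so $\tau(M')\leq w(M)$. Hence $\sum_e\tau_ex_e\leq w(M)$ for all $x\in P(G)$, and so $\tau(F)\leq r\,w(M)$. For $e\in F$ define
\begin{equation}\label{DefC}
c_e=\min\Big\{1,\frac{\lceil r\tau_e\rceil}r\Big\}=\frac1r\,\big|\{j\in\{0,\dots,r-1\}:\tau_e>j/r\}\big|.
\end{equation}
Then $c\geq w$ and $c(F)\leq\tau(F)+|F|/r\leq r\,w(M)+n$. Let $K$ be the set of all vectors $c$ that arise in this way. It remains to count them.

Among the maximal forests of the graph $(V,F)$ choose one, $T$, of maximum $\zeta$-weight. Order its edges so that $\zeta$ is nondecreasing. For $e\in F$ let $T_e$ be the path of $T$ joining the ends of $e$, and let $g(e)$ be the edge of $T_e$ that comes first in the order.

\begin{claim}\label{Ultrametric}
$\zeta(e)=\zeta(g(e))$ for every $e\in F$.
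\end{claim}

\begin{proof}
The choice of $T$ gives $\zeta(e)\leq\zeta(g(e))$. The members of $\mathcal L$ that contain a vertex $y$ form a chain, so $\zeta(uv)\geq\min\{\zeta(uy),\zeta(yv)\}$ for all $u,v$. Applying this along $T_e$ gives the reverse inequality.
\end{proof}

The next claim is Fredman's observation on set maxima, see \cite{GYY}.

\begin{claim}\label{Fredman}
For a fixed $T$, the map $g$ is determined by the numbers $|g^{-1}(f)|$, $f\in T$.
\end{claim}

\begin{proof}
Let $g'$ come from another order of $T$ and give the same numbers. Let $i(f)$ be the position of $f$ in the order that defines $g$. Then $i(g(e))\leq i(g'(e))$ for each $e\in F$, and the two sides have the same sum over $F$. Hence $g=g'$.
\end{proof}

The forest $T$ has fewer than $n$ edges, so it can be chosen in at most $(\eu r)^n\leq r^{2n}$ ways. By Claim \ref{Fredman}, there are then at most $\binom{|F|+n}n\leq\binom{rn}n\leq r^{2n}$ choices of $g$. Once $T$ and $g$ are fixed, Claim \ref{Ultrametric} expresses each $\tau_e$, $e\in F$, as a fixed linear form in the at most $2n$ numbers $\pi_v$ $(v\in V)$ and $\zeta(f)$ $(f\in T)$. By (\ref{DefC}), the vector $c$ is determined by the truth values of at most $r^2n/2$ strict linear inequalities in these numbers. Proposition \ref{Patterns} leaves at most $(\eu r^2/4)^{2n}\leq r^{4n}$ possibilities. Thus $|K|\leq r^{8n}$, and the lemma follows.
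\end{proof}

\section{The random perturbation}

Fix $K$ as in Lemma \ref{Majorants}, and fix $\delta$ with $0<\delta\leq\frac19$. Put
\[
\Lambda=\frac{34L^2}\delta,\qquad R=\frac{900\,nL^3}\delta.
\]
For a probability distribution $q$ on $K$, let $\bar q=\sum_{c\in K}q(c)\,c\in[0,1]^F$ be its mean.

In this section we lower the coordinates of one such mean by independent random amounts. Most coordinates drop to zero, so the result lies almost entirely below the mean of every nearby distribution. On the other hand, $K$ is too small to exploit the random choices: a member of $K$ that majorizes the result is nearly as heavy as the original vector.

The proof of (a) below is the usual union bound for $\varepsilon$-nets \cite{HW}. The proof of (b) adapts the sampling and change-of-measure technique used for margin bounds in learning theory \cite{LSM,SFBL}.

\begin{lemma}\label{Perturbation}
Let $U\subseteq F$, let $q_0$ be a positive distribution on $K$, and let $a=\bar q_0$. There is $b\in[0,1]^F$ such that
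\begin{description}
\item[(a)] every $c\in K$ with $c_e\geq b_e$ for all $e\in U$ satisfies $c(U)\geq(1-\delta)a(U)-R$;
\item[(b)] every distribution $q$ on $K$ satisfies
\[
\sum_{e\in F}(b_e-\bar q_e)^+\leq\frac\delta4\|\bar q-a\|^2+\Lambda D(q\|q_0)+\frac{9n}r.
\]
\end{description}
\end{lemma}

\begin{proof}
Put $p=\delta/16$ and $t_0=r^{-2}$, so that $t_0|F|\leq n/r$ and $\int_{t_0}^1dt/t=2L$. Let $\xi_e$, $e\in F$, be independent and uniform on $[0,1/p]$, and define
\[
b_e=\big((1-\delta)a_e-\xi_e\big)^+,\qquad W_t=\{e\in F:\xi_e\leq t\}\quad(0\leq t\leq1).
\]
The set $W_t$ contains each edge independently with probability $pt$. We show that each of (a) and (b) fails with probability at most $\frac13$.

(a) For $c\in K$ put $S(c,t)=\{e\in U:(1-\delta)a_e-c_e>t\}$. Let $X_t$ be the largest size of a set $S(c,t)$, $c\in K$, that is disjoint from $W_t$, with $X_t=0$ if there is no such set. Then
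\[
\Ex\exp(ptX_t)\leq1+\sum_{c\in K}\big(\eu^{pt}(1-pt)\big)^{|S(c,t)|}\leq1+|K|.
\]
By Jensen's inequality, $\Ex X_t\leq9nL/(pt)$. So the nonnegative variable $X=n/r+\int_{t_0}^1X_t\,dt$ satisfies
\[
\Ex X\leq\frac nr+\frac{288\,nL^2}\delta\leq\frac R3,
\]
and $X\leq R$ with probability at least $\frac23$.

Suppose that $c\in K$ and $c\geq b$ on $U$. Then $\xi_e\geq(1-\delta)a_e-c_e$ for all $e\in U$, so $S(c,t)\cap W_t=\emptyset$ for all $t$. Therefore
\[
(1-\delta)a(U)-c(U)\leq\int_0^1|S(c,t)|\,dt\leq X.
\]
Thus (a) holds whenever $X\leq R$.

(b) For a distribution $q$ put
\[
A_t(q)=\{e\in F:(1-\delta)a_e-\bar q_e>t\},\qquad A'_t(q)=\{e\in F:a_e-\bar q_e>t/2\}.
\]
Since $\bar q_e\geq0$, we have $(b_e-\bar q_e)^+=((1-\delta)a_e-\bar q_e-\xi_e)^+$. Hence
\begin{equation}\label{Layers}
\sum_{e\in F}(b_e-\bar q_e)^+=\int_0^1|A_t(q)\cap W_t|\,dt\leq\frac nr+\int_{t_0}^1|A_t(q)\cap W_t|\,dt.
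\end{equation}
Fix $t\in[t_0,1]$, and put
\[
h=\Big\lceil\frac{16L}{\delta t}\Big\rceil\leq\frac{17L}{\delta t},\qquad \gamma_e=\delta a_e+t,\qquad\theta_e=a_e-\tfrac34\gamma_e.
\]
To a sequence $(c^1,\dots,c^h)\in K^h$ assign the set
\[
B=\Big\{e\in F:\frac{c^1_e+\dots+c^h_e}h<\theta_e\Big\}.
\]
This assignment depends neither on $q$ nor on $\xi$.

\begin{claim}\label{Sandwich}
Let the sequence have distribution $q^h$. Then $\Pr(e\notin B)\leq r^{-2}$ for $e\in A_t(q)$, and $\Pr(e\in B)\leq r^{-2}$ for $e\in F\setminus A'_t(q)$.
\end{claim}

\begin{proof}
If $e\in A_t(q)$, then $0\leq\bar q_e<\theta_e-\gamma_e/4$, and $\theta_e\leq a_e$. If $e\notin A'_t(q)$, then $\bar q_e\geq\theta_e+\gamma_e/4$. In this second case we may assume that $\theta_e>0$, since otherwise $e$ never belongs to $B$. The function $(y-\theta_e)^2/y$ increases for $y\geq\theta_e$, and $\theta_e+\gamma_e/4\leq a_e$. So in both cases Proposition \ref{Chernoff} bounds the probability by $\exp(-h\gamma_e^2/(32a_e))$. As $\gamma_e^2\geq4\delta a_et$, this is at most $\exp(-h\delta t/8)\leq r^{-2}$.
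\end{proof}

Consider the quantity
\[
Z_t=\ln\Ex_{q_0^h}\exp\big(|B\cap W_t|-2pt|B|\big),
\]
which depends on $\xi$ but not on $q$. For a fixed set $B$ we have
\[
\Ex_\xi\exp|B\cap W_t|=(1+(\eu-1)pt)^{|B|}\leq\exp(2pt|B|),
\]
so $\Ex_\xi Z_t\leq0$ by Jensen's inequality. For every $\xi$ and every $q$, Claim \ref{Sandwich} and Proposition \ref{ChangeOfMeasure} give
\begin{align*}
|A_t(q)\cap W_t|&\leq\Ex_{q^h}|B\cap W_t|+\frac nr\\
&\leq2pt\,\Ex_{q^h}|B|+hD(q\|q_0)+Z_t+\frac nr\\
&\leq2pt\,|A'_t(q)|+\frac{17L}{\delta t}D(q\|q_0)+Z_t+\frac{2n}r.
\end{align*}
We insert this into (\ref{Layers}), and use
\[
\int_0^12pt\,|A'_t(q)|\,dt\leq4p\|\bar q-a\|^2=\frac\delta4\|\bar q-a\|^2.
\]
The result is
\[
Y:=\max_q\Big(\sum_{e\in F}(b_e-\bar q_e)^+-\frac\delta4\|\bar q-a\|^2-\Lambda D(q\|q_0)\Big)\leq\frac{3n}r+\int_{t_0}^1Z_t\,dt.
\]
Hence $\Ex Y\leq3n/r$. The choice $q=q_0$ shows that $Y\geq0$. By Markov's inequality, $Y\leq9n/r$ with probability at least $\frac23$, and this is (b).
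\end{proof}

\section{The potential}\label{SecPotential}

The perfect matchings will be chosen one at a time. If $U$ is the set of edges of $F$ that are still uncovered, we want each $c\in K$ to give $U$ not much more than a prescribed proportion $\rho$ of its total weight. The lemma of this section shows that one more perfect matching allows us to decrease $\rho$ by almost $1/r$. We measure the excess by a regularized maximum, as is customary in online learning \cite{CBL}.

For $U\subseteq F$, a real number $\rho$ and a distribution $q$ on $K$, define
\[
\Psi_{U,\rho}(q)=\bar q(U)-\rho\,\bar q(F)-\frac\delta2\|\bar q\|^2+\Lambda\Ent(q),\qquad\Phi(U,\rho)=\max_q\Psi_{U,\rho}(q).
\]
Since $\Lambda\Ent(q)\leq\Lambda\ln|K|\leq R$, we have $\Phi(F,1)\leq R$. Taking $q$ concentrated on one vector $c$ and using $\|c\|^2\leq c(F)$, we get
\begin{equation}\label{Test}
c(U)\leq(\rho+\delta)c(F)+\Phi(U,\rho)\qquad\text{for all }c\in K.
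\end{equation}

\begin{lemma}\label{Step}
Let $U\subseteq F$, let $3\delta\leq\rho\leq1$, and put $\sigma=\frac{\rho-\delta}{\rho+\delta}$. There is a perfect matching $M$ with
\[
\Phi\Big(U\setminus M,\ \rho-\frac\sigma r\Big)\leq\Phi(U,\rho)+\frac{3R}{r\rho}.
\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{U,\rho}$ and $\Phi=\Phi(U,\rho)$. Let $q_0$ maximize $\Psi$, and let $a=\bar q_0$. The function $-y\ln y$ has infinite slope at $0$, so $q_0$ is positive. Consequently the derivative of $\Psi$ at $q_0$ vanishes in every direction $q-q_0$. Expanding $\Psi$ around $q_0$ gives the identity
\begin{equation}\label{Expansion}
\Psi(q)=\Phi-\frac\delta2\|\bar q-a\|^2-\Lambda D(q\|q_0).
\end{equation}
We also have $\Phi=\Psi(q_0)\leq a(U)-\rho\,a(F)+R$.

Take $b$ from Lemma \ref{Perturbation}. Apply Lemma \ref{Majorants} to the vector that equals $b$ on $U$ and $0$ on $F\setminus U$. We obtain $c\in K$ and a perfect matching $M$ such that $c\geq b$ on $U$ and $c(F)\leq r\,b(M\cap U)+n$. By (\ref{Test}) and Lemma \ref{Perturbation}(a),
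\begin{align*}
(\rho+\delta)c(F)\geq c(U)-\Phi&\geq(1-\delta)a(U)-R-a(U)+\rho\,a(F)-R\\
&\geq(\rho-\delta)a(F)-2R.
\end{align*}
It follows that
\[
b(M\cap U)\geq\frac\sigma ra(F)-\frac{2R}{r\rho}-\frac nr.
\]
Now let $q$ be any distribution on $K$. Lemma \ref{Perturbation}(b) yields
\begin{equation}\label{Gain}
\bar q(M\cap U)\geq\frac\sigma ra(F)-\frac\delta4\|\bar q-a\|^2-\Lambda D(q\|q_0)-\frac{2R}{r\rho}-\frac{10n}r.
\end{equation}
The inequality $|y|/r\leq\delta y^2/4+1/(\delta r^2)$, applied to the coordinates of $\bar q-a$, yields
\begin{equation}\label{Loss}
\frac\sigma r\bar q(F)\leq\frac\sigma ra(F)+\frac\delta4\|\bar q-a\|^2+\frac n{\delta r}.
\end{equation}
Combining (\ref{Expansion}), (\ref{Gain}) and (\ref{Loss}), we get
\[
\Psi_{U\setminus M,\,\rho-\sigma/r}(q)=\Psi(q)-\bar q(M\cap U)+\frac\sigma r\bar q(F)\leq\Phi+\frac{2R}{r\rho}+\frac{10n+n/\delta}r.
\]
Since $10n+n/\delta\leq R\leq R/\rho$, the lemma follows.
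\end{proof}

\section{Free colors and pendant edges}

This section is independent of the previous three, and prepares the exact result on $\nu_k$. There we will keep $k$ random colors of an edge-coloring, and use the kept colors that are free at a vertex on $j$ further edges hanging from it. The following lemma estimates the gain.

\begin{lemma}\label{Free}
Let $r=2s+1\geq5$, $1\leq k\leq3s$ and $0\leq j\leq r$. Put
\[
p=\frac k{3s},\qquad\alpha=\min\Big\{\frac{ps}{3s+2},\ \frac16\Big\}.
\]
Out of $3s$ colors, of which $s+j-1$ are called free, choose $k$ uniformly at random. Let $f$ be the number of chosen free colors. Then
\[
Q:=\Ex\min\{j,f\}-\frac{p(j-1)}2-\alpha(3j+1)\geq0.
\]
\end{lemma}

\begin{proof}
A given pair of colors contains a chosen one with probability at least $2p-p^2$. Also,
\begin{equation}\label{Alpha}
3\alpha\leq\min\{p,\tfrac12\}\leq\tfrac32p-p^2.
\end{equation}
We distinguish three cases.

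Case 1: $j\leq s-1$.

The free colors include $j$ disjoint pairs, so $\Ex\min\{j,f\}\geq j(2p-p^2)$. By (\ref{Alpha}),
\[
Q\geq j\big(\tfrac32p-p^2-3\alpha\big)+\tfrac p2-\alpha\geq0.
\]

Case 2: $j=s$.

The free colors form $s-1$ pairs and one single color, so
\[
Q\geq(s-1)\big(\tfrac32p-p^2\big)+p-\alpha(3s+1).
\]
As a function of a real variable $p$, the right side is concave on $[0,p^*]$ and on $[p^*,1]$, where $p^*=\frac12+\frac1{3s}$, because $\alpha$ is affine on both intervals. Its values at $0$, $p^*$ and $1$ are $0$, $\frac{s+2}{18s^2}$ and $\frac13$. Hence it is nonnegative.

Case 3: $j\geq s+1$.

There are $r-j$ colors that are not free. So $f=k-d$, where $0\leq d\leq r-j$ and $\Ex d=p(r-j)$. Since $\min\{j,k-d\}$ is concave in $d$,
\begin{equation}\label{Chord}
\Ex\min\{j,f\}\geq(1-p)\min\{j,k\}+p\min\{j,\,j-r+k\}.
\end{equation}

Subcase 3.1: $k\geq r$.

The right side of (\ref{Chord}) is $j$, and $Q\geq j-\frac{j-1}2-\frac{3j+1}6>0$.

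Subcase 3.2: $k\leq j$.

The right side of (\ref{Chord}) is $k-p(r-j)=p(s+j-1)$, and
\[
Q\geq\frac{p(2s+j-1)}2-\frac{ps(3j+1)}{3s+2}=\frac{p(3s-2)(r-j)}{2(3s+2)}\geq0.
\]

Subcase 3.3: $j<k<r$.

Now $Q\geq j-p(r-k)-\frac{p(j-1)}2-\alpha(3j+1)$. The coefficient of $j$ here is $1-\frac p2-3\alpha\geq0$, so we may replace $j$ by $s+1$. This gives
\[
Q\geq s\big(1-\tfrac52p+3p^2\big)+1-p-\alpha(3s+4).
\]
Write $p=\frac12+\eta$. Then $\alpha(3s+2)=\frac s2+\min\{s\eta,\frac13\}$ and $2\alpha\leq\frac13$, so
\[
Q\geq\tfrac12s\eta+3s\eta^2+\tfrac16-\eta-\min\{s\eta,\tfrac13\}.
\]
If $3s\eta\geq1$, the right side equals $(3s\eta-1)(\frac16+\eta)\geq0$. Otherwise it equals $(1-3s\eta)(\frac16-\eta)$, which is positive since $\eta<\frac1{3s}\leq\frac16$.
\end{proof}

\section{The main results}

We can now prove the rounding theorem. The matchings are chosen in two stages. In the first stage, Lemma \ref{Step} brings $\rho$ from $1$ down to about $3\delta$ with little more than $r$ perfect matchings, while the potential stays small. After that, any large set of uncovered edges has a proportion of order at least $1/(\delta r)$ in a single perfect matching, far more than the initial $1/r$. So a short greedy stage finishes the work.

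\begin{theorem}\label{Main}
Let $G$ be a graph with a perfect matching, let $r\geq3$ be an integer, and let $F\subseteq E$ be fractionally $r$-coverable.
\begin{description}
\item[(a)] For $0<\varepsilon\leq1$, there are at most $(1+\varepsilon)r$ perfect matchings that cover all but at most $10^5\,\varepsilon^{-1}n\ln^5r$ edges of $F$.
\item[(b)] There are $r$ perfect matchings that cover all but at most $2\cdot10^5\,n\sqrt r\,\ln^{5/2}r$ edges of $F$.
\end{description}
\end{theorem}

\begin{proof}
(a) Put $\delta=\varepsilon/(9L)$. We may assume that $F\neq\emptyset$. We may also assume that $\delta\geq1/r$, since otherwise the stated bound exceeds $|F|$.

Start with $U_0=F$ and $\rho_0=1$. As long as $\rho_i\geq3\delta$, apply Lemma \ref{Step} to $(U_i,\rho_i)$ to obtain a perfect matching $M_i$, and put
\[
U_{i+1}=U_i\setminus M_i,\qquad\rho_{i+1}=\rho_i-\frac{\sigma_i}r,\qquad\text{where }\sigma_i=\frac{\rho_i-\delta}{\rho_i+\delta}.
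\]
We have $\frac12\leq\sigma_i\leq1$. So the process stops after some number $N$ of steps, and $1/r\leq\rho_N<3\delta$. Moreover,
\begin{equation}\label{Harmonic}
\sum_{i<N}\frac1{r\rho_i}\leq2\sum_{i<N}\frac{\rho_i-\rho_{i+1}}{\rho_i}\leq2\ln\frac1{\rho_N}\leq2L.
\end{equation}
Since $\sigma_i\geq1-2\delta/\rho_i$, it follows that $1\geq\sum_{i<N}\sigma_i/r\geq N/r-4\delta L$. Together with Lemma \ref{Step} and (\ref{Harmonic}), this gives
\[
N\leq(1+4\delta L)r,\qquad\Phi(U_N,\rho_N)\leq R+6RL\leq7RL.
\]

For the second stage, let $U$ be any subset of $U_N$. Apply Lemma \ref{Majorants} to the incidence vector of $U$, and let $c$ and $M$ be the result. By (\ref{Test}),
\[
|U|\leq c(U_N)\leq4\delta\,c(F)+7RL\leq4\delta r\,|M\cap U|+8RL.
\]
Equivalently,
\[
|U\setminus M|-8RL\leq\Big(1-\frac1{4\delta r}\Big)\big(|U|-8RL\big).
\]
Starting from $U_N$, repeat this $\lceil4\delta rL\rceil\leq5\delta rL$ times. The number of edges left is at most
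\[
8RL+\eu^{-L}|F|\leq9RL=72900\,\varepsilon^{-1}nL^5.
\]
In all we have used at most $(1+9\delta L)r=(1+\varepsilon)r$ perfect matchings.

(b) Put $\varepsilon=L^{5/2}/\sqrt r$. If $\varepsilon>1$, the stated bound exceeds $|F|$. Otherwise apply (a), and discard the matchings in excess of $r$. This uncovers at most $\varepsilon rn/2$ further edges, and (b) follows.
\end{proof}

The whole edge set of an $r$-graph is fractionally $r$-coverable. This leads to the asymptotic form of the generalized Berge and Berge--Fulkerson conjectures.

\begin{theorem}\label{RGraphs}
Let $r\geq3$.
\begin{description}
\item[(a)] If $1\leq k\leq r$, then $m(r,k)\geq\frac kr\big(1-O(\ln^{5/2}r/\sqrt r)\big)$.
\item[(b)] If $r<k\leq2r$, then $m(r,k)\geq1-O(\ln^5r/(k-r))$. In particular,
\[
m(r,2r-1)\geq1-O\Big(\frac{\ln^5r}r\Big).
\]
\item[(c)] Every $r$-graph has $2r$ perfect matchings such that all edges, apart from a proportion $O(\ln^{5/2}r/\sqrt r)$, lie in exactly two of them.
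\end{description}
\end{theorem}

\begin{proof}
Apply Theorem \ref{Main} with $F=E$, where $|E|=rn/2$. Its first part, with $\varepsilon=(k-r)/r$, gives (b). Its second part gives $r$ perfect matchings that leave $u=O(|E|\ln^{5/2}r/\sqrt r)$ edges uncovered. If we keep $k$ of them at random, each covered edge stays covered with probability at least $k/r$. This proves (a). The sizes of the $r$ matchings add up to $|E|$, so at most $u$ edges are covered more than once. Taking each matching twice proves (c).
\end{proof}

\begin{remark}\label{Sharp}
The bound (b) is sharp up to the logarithmic factor when $k/r$ tends to a constant in $(1,\frac32)$, and in that range $1-m(r,k)=r^{-1+o(1)}$. To see this, put $s=\lfloor r/2\rfloor$. We show that
\begin{equation}\label{Upper}
m(r,k)\leq1-\frac{s-k/3}{r(2r+1)}\qquad\text{for }k\leq3s.
\end{equation}
As in the constructions of \cite{Mazzuoccolo,Rizzi}, the building block comes from the Petersen graph.

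The Petersen graph has six perfect matchings $M_0,\dots,M_5$. Any two of them share one edge, and each edge lies in exactly two. Let $uv$ be the common edge of $M_0$ and $M_5$. Give each edge of $M_0$ multiplicity $r-2$. The resulting graph is covered exactly twice by a list of $2r$ perfect matchings, namely $M_1,\dots,M_5$ and $2r-5$ copies of $M_0$, spread evenly over the parallel edges. Only $M_1,\dots,M_4$ fail to match $u$ with $v$.

Take $s$ copies of this graph, identify all copies of $u$, identify all copies of $v$, and delete all edges between $u$ and $v$. If $r$ is odd, put one edge $uv$ back. We get an $r$-regular graph $G$ with $8s+2$ vertices and at most $r(2r+1)$ edges. In the $i$th copy, order the list so that $M_1,\dots,M_4$ occupy the positions $4i-3,\dots,4i$, and remove the edges $uv$ from its members. Unite the lists position by position, adding $uv$ in the last two positions if $r$ is odd. This gives $2r$ perfect matchings that cover $G$ exactly twice. Each of them meets every odd cut, so $G$ is an $r$-graph.

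By parity, a perfect matching of $G$ either contains $uv$, or matches $u$ and $v$ into the same copy. In the latter case we say that it \emph{enters} that copy. In a copy that it does not enter, it agrees with $M_0$ or with $M_5$. Given $k$ perfect matchings, at least $s-k/3$ copies are entered at most twice. In each such copy two of $M_1,\dots,M_4$ never occur, and their common edge is uncovered. This proves (\ref{Upper}).
\end{remark}

For $k=r$ a gap remains between Theorem \ref{RGraphs} and (\ref{Upper}). We expect the latter to have the right order.

\begin{conjecture}
Every $r$-graph has $r$ perfect matchings that leave only $O(n)$ edges uncovered.
\end{conjecture}

Theorem \ref{Main} also determines $\mu_k$ in an individual graph, regular or not, up to an additive error. The answer is the value of the natural linear relaxation,
\[
\mu_k^*(G)=\max_{x\in P(G)}\ \sum_{e\in E}\min\{1,kx_e\}.
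\]

\begin{theorem}\label{AllGraphs}
If $G$ has a perfect matching and $k\geq3$, then
\[
\mu_k^*(G)-O\big(n\sqrt k\,\ln^{5/2}k\big)\leq\mu_k(G)\leq\mu_k^*(G).
\]
\end{theorem}

\begin{proof}
For the upper bound, let $x$ be the average of $k$ perfect matchings with the largest union. For the lower bound, let $y$ attain $\mu^*_k$. Consider the polytope of all $x\in P(G)$ such that $x_e\geq1/k$ whenever $y_e\geq1/k$, and $x_e\leq1/k$ otherwise. The objective is affine on this polytope, so $\mu_k^*$ is attained at one of its vertices $x$. At $x$ there are $|E|$ linearly independent tight constraints. By Theorem \ref{EdmondsThm}(a) and Proposition \ref{Rank}, all but at most $2n$ coordinates of $x$ therefore equal $0$ or $1/k$. So the fractionally $k$-coverable set $F=\{e:x_e\geq1/k\}$ has at least $\mu_k^*-2n$ edges. Now apply Theorem \ref{Main}(b).
\end{proof}

Our last result answers the question of \cite{MPV} for all $r$ and $k$. Let $r=2s+1$. In an $r$-regular graph, call three vertices a \emph{heavy triangle} if they span $3s+1$ edges. Exactly one edge leaves a heavy triangle. The side opposite to this edge has multiplicity $s+1$, and the other two sides have multiplicity $s$. The plan is to delete the heavy triangles, which saves one color in Shannon's bound, to keep $k$ random colors, and to use Lemma \ref{Free} when the triangles are put back.

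\begin{theorem}\label{Exact}
Let $r\geq2$ and $1\leq k\leq\lfloor3r/2\rfloor$. The minimum of $\nu_k(G)/n$ over all $r$-regular graphs $G$ equals
\[
\frac k3\quad\text{if $r$ is even},\qquad\quad\min\left\{\frac{k(r+1)}{3r+1},\ \frac{2k+1}6\right\}\quad\text{if $r$ is odd}.
\]
\end{theorem}

For larger $k$ we have $\nu_k=|E|$ by Theorem \ref{ShannonVizing}.

\begin{proof}
Let $r$ be even. The $k$ largest classes of a $\frac{3r}2$-edge-coloring contain at least $kn/3$ edges. The triangle whose sides have multiplicity $r/2$ attains this value.

Now let $r=2s+1$. A vertex joined to $r$ heavy triangles gives an $r$-regular graph with $3r+1$ vertices, in which every matching has at most $r+1$ edges. Two heavy triangles joined by an edge give an $r$-regular graph with $6$ vertices and $\nu_k\leq2k+1$. So only the lower bound remains to be proved.

For $k=3s+1$, Theorem \ref{ShannonVizing} gives $\nu_k=\frac r2n=\frac{2k+1}6n$. For $r=3$ and $k\leq3$, the bound is (\ref{Cubic}). Thus we may assume that $r\geq5$, that $k\leq3s$, and that $G$ is connected. With $p$ and $\alpha$ as in Lemma \ref{Free}, the required inequality is
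\[
\nu_k\geq\Big(\frac k3+\alpha\Big)n=(ps+\alpha)n.
\]

Since $s\geq2$, each heavy triangle is a component of the subgraph formed by the edges that have a parallel edge. Hence the heavy triangles are pairwise disjoint. Each of the $k$ colors can be used once inside a heavy triangle, whatever color the leaving edge has: we put that color on the opposite side. In particular, if two heavy triangles are adjacent, then $n=6$ and $\nu_k=2k+1$, and we are done.

Otherwise, let $H$ be obtained from $G$ by deleting the vertices of all heavy triangles. For a vertex $v$ of $H$, let $j_v$ be the number of heavy triangles adjacent to it. Then $n=\sum_{v\in V(H)}(3j_v+1)$. The graph $H$ has maximum degree at most $2s+1$, and no three of its vertices span $3s+1$ edges. By Theorem \ref{ShannonVizing}, it has a proper edge-coloring with $3s$ colors. Exactly $3s-(r-j_v)=s+j_v-1$ of these colors are missing at $v$.

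Keep $k$ of the colors, chosen uniformly at random, and erase the others. Let $f_v$ be the number of kept colors missing at $v$. Use them to color $\min\{j_v,f_v\}$ of the edges from $v$ to heavy triangles. Finally, color $k$ edges in each heavy triangle. By Lemma \ref{Free}, the expected number of colored edges is
\begin{align*}
\sum_{v\in V(H)}\Big(\frac{p(r-j_v)}2+\Ex\min\{j_v,f_v\}+kj_v\Big)&\geq\sum_{v\in V(H)}\big(ps+\alpha(3j_v+1)+3ps\,j_v\big)\\
&=(ps+\alpha)n.
\end{align*}
Some choice of the $k$ colors reaches this value, which proves the theorem.
\end{proof}

\end{document}
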